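# Complete asymptotics of equivariant holomorphic torsion and torsion forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a complete asymptotic expansion, as $p\to\infty$, of the equivariant holomorphic torsion of $E\otimes L^p$ on a compact orbifold, and of the equivariant torsion forms of a Hermitian fibration. The isometry may have infinite order, and the curvature of $L$ need only be non-degenerate. We compute the leading coefficients in all cases, and the whole $\log p$ part in the Kähler case.

## 1. Introduction

### Known results

For a positive line bundle $L$, the following is known.

* Bismut and Vasserot [BV] found the terms $p^n\log p$ and $p^n$ of the torsion. Finski [F] obtained the complete expansion, also on orbifolds. He suggested that such an expansion should hold for torsion forms.
* Köhler [K2, Thms. 1.1, 1.2] expressed the whole $\log p$ part by characteristic classes, for orbifolds and for isometries of **finite order** of manifolds. He asked for a proof for general holomorphic isometries. Hajli [H] studies the logarithmic terms on projective spaces.
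* For isometries of infinite order, Köhler [K1] gave complete expansions on symmetric spaces, and on homogeneous spaces when the fixed points are isolated. He also treated torsion forms of fibrations by rational curves.
* For general torsion forms, Puchol [P] and, equivariantly, Teßmer [T] obtained the terms of top order in $p$.

Related work treats leading terms for sequences of line bundles [LMMW] and torsion on non-degenerate CR manifolds [HHS].

### Setting

We treat two situations together.

**(O)** $X$ is a compact connected effective Hermitian orbifold of complex dimension $n$, and $g$ is a holomorphic isometric automorphism of $X$. Orbifold bundles are proper. The base $B$ is a point.

**(F)** $\pi:M\to B$ is a proper holomorphic submersion of connected manifolds, with connected $n$-dimensional fibre $X$. A real $(1,1)$-form $\omega$ on $M$, not necessarily closed, induces Hermitian metrics on the fibres. The biholomorphism $g$ of $M$ preserves $\omega$ and each fibre.

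In both cases $E$ and $L$ are Hermitian holomorphic bundles, $\operatorname{rk}L=1$, and $g$ lifts to them holomorphically and unitarily. **The order of $g$ is arbitrary.**

Let $a_1,\dots,a_n$ be the eigenvalues of the curvature along $X$, so that $R^L(w_i,\bar w_j)=a_j\delta_{ij}$ in a unitary frame. We assume:

> At every point all $a_j$ are non-zero, and exactly $q$ of them are negative.

On an orbifold, the fixed locus $X^g$ is defined as follows. In a chart $\tilde U/G$ centred at a fixed point, the lifts $\gamma$ of $g$ form a coset of $G$. Locally,
$$X^g=\Big(\bigsqcup_\gamma\tilde U^\gamma\Big)/G,\qquad \int_{X^g}=\frac1{|G|}\sum_\gamma\int_{\tilde U^\gamma},$$
and $g$ acts over $\tilde U^\gamma$ through $\gamma$. For $g=1$ this is the usual sum over strata with multiplicities.

Let $X^g_\lambda$ be the part of $X^g$ where $g$ acts on $L$ by $\lambda\in S^1$. Finitely many $\lambda$ occur. Let $d_\lambda$ be the largest complex dimension of a component of $X^g_\lambda$, and $Y_\lambda$ the union of the components of that dimension. Write $\mathcal N$ for the normal bundle.

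On $X^g$ choose the frame so that also $gw_j=e^{i\theta_j}w_j$. In terms of Chern roots $x_j$ of the eigenbundles,
$$\operatorname{Td}_g(TX)=\prod_{e^{i\theta_j}=1}\frac{x_j}{1-e^{-x_j}}\prod_{e^{i\theta_j}\ne1}\frac1{1-e^{-i\theta_j-x_j}}.$$
The form $\operatorname{Td}'_g(TX)$ is its derivative at $\eta=0$ under the simultaneous shift $x_j\mapsto x_j+\eta$.

Call a function $f$ on $(0,\infty)$ *admissible* if it has an asymptotic expansion in integer powers at $0$, and is a Laurent polynomial plus a rapidly decreasing function at $\infty$. Put
$$\mathcal Mf(s)=\int_0^1f(t)t^{s-1}dt+\int_1^\infty f(t)t^{s-1}dt,$$
continuing each integral meromorphically. The poles are simple and lie in $\mathbb Z$. The transform kills Laurent polynomials, and $\mathcal M[f(c\,\cdot)](s)=c^{-s}\mathcal Mf(s)$.

Let $N$ be the number operator, $\square_p$ the Kodaira Laplacian of $E\otimes L^p$, and $\mathbb B_{p,t}$ its Bismut superconnection, with the conventions of [B, P]. Let $\Phi$ multiply $2k$-forms by $(2\pi i)^{-k}$, and let $\omega^H$ be the horizontal part of $\omega$. Set
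$$\vartheta_p(t)=\Phi\operatorname{Tr}_s\big[g\,(N+i\omega^H/t)\,e^{-\mathbb B_{p,t}^2}\big],\qquad \zeta_p(s)=-\frac{\mathcal M\vartheta_p(s)}{\Gamma(s)}.$$
In case (O) this means $\vartheta_p(t)=\operatorname{Tr}_s[gNe^{-t\square_p}]$. We shall see that $\vartheta_p$ is admissible for large $p$, locally uniformly on $B$. Since $\mathcal M$ kills constants,
$$T_p:=\zeta_p'(0)$$
is the usual equivariant torsion, or torsion form [BK, M1, M2, B]. Put $\Lambda_p:=-\zeta_p(0)$. A superscript $[k]$ denotes the component of degree $2k$ on $B$.

### The result

**Theorem 1.** *In situation (O) or (F), fix $k\ge0$.*

**(a)** *There are smooth $2k$-forms $\alpha_{\lambda,j},\beta_{\lambda,j}$ on $B$, each depending only on a finite jet of the data along $X_\lambda^g$, such that*
$$\Lambda_p^{[k]}\sim\sum_\lambda\lambda^p\sum_{j\ge0}\alpha_{\lambda,j}\,p^{d_\lambda+k-j},\qquad T_p^{[k]}-\Lambda_p^{[k]}\log p\sim\sum_\lambda\lambda^p\sum_{j\ge0}\beta_{\lambda,j}\,p^{d_\lambda+k-j}.$$
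*Keeping the terms $j<J$ leaves an error $O(p^{\max d_\lambda+k-J})$ in every $C^\ell$ norm on compact subsets of $B$. If $X^g$ is empty, then $T_p=O(p^{-\infty})$.*

**(b)** *If $q=0$ or $k=0$, the first series stops at $j=d_\lambda+k$ and equals $\Lambda_p^{[k]}$ exactly for large $p$.*

**(c)** *For large $p$, the formula*
$$\Lambda_p=\int_{X^g}\big((n-q)\operatorname{Td}_g(TX)-\operatorname{Td}_g'(TX)\big)\operatorname{ch}_g(E\otimes L^p)\tag{1}$$
*holds in case (O) whenever $X$ admits a Kähler metric. This is automatic for $q\in\{0,n\}$, and the given metric need not be Kähler. In case (F) with $d\omega=0$, formula (1) holds in all degrees modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$.*

**(d)** *Let $\varepsilon_j=\operatorname{sign}a_j$, and let $\operatorname{Li}_s(w)=\sum_{m\ge1}w^mm^{-s}$, continued in $s$. Then*
$$\alpha_{\lambda,0}\log p+\beta_{\lambda,0}=\frac{\partial}{\partial s}\Big|_{s=0}\int_{Y_\lambda}\frac{\operatorname{tr}(g|_E)}{\det(1-g^{-1}|_{\mathcal N})}\,\frac{c_1(L,h^L)^{d_\lambda+k}}{(d_\lambda+k)!}\sum_{j=1}^n\varepsilon_j\frac{\operatorname{Li}_s(e^{i\varepsilon_j\theta_j})}{(p|a_j|)^s}.$$

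Theorems 1.1 and 1.2 of [K2] are the cases of (O) with $q=0$ in which $g=1$, or $X$ is smooth and $g$ has finite order. Theorem 1 answers Köhler's question, also on orbifolds and in every signature. It extends the line bundle results of [P, T] from the top order to all orders, which for $g=1$ is the expansion Finski anticipated.

For $g=1$ and $q=0$, the derivative of the sum in (d) is $\frac12\sum_j\log(pa_j/2\pi)$, as in [BV, P]. We do not claim (1) without the Kähler hypotheses in (c).

The proof rests on a heat trace expansion valid for all times, whose remainder is allowed to grow polynomially in $pt$ (§3). An elementary argument then combines it with the spectral gap (§4). The rescaling in §3 follows [BV, DLM, MM2], and the passage through $p^s\zeta_p(s)$ follows [BV, F, K2].

## 2. Preliminaries

Besides standard elliptic theory and Mehler's formula, we use four published results.

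**(R1) Lichnerowicz formula** ([B, Thm. 3.9.3], restated in [P, Thm. 2.7]). Put $\mathbb B_p=\mathbb B_{p,1}$ and $W=\Lambda T^*B\otimes\Lambda^{0,\bullet}T^*X\otimes E$. Along each fibre,
$$\mathbb B_p^2=-\tfrac12\operatorname{tr}\big(\nabla^{W\otimes L^p}\big)^2+pV+V',$$
where the connection $\nabla^W$ and the endomorphisms $V,V'$ do not depend on $p$. The endomorphism $V$ is obtained from the 2-form $R^L$ by replacing each vertical orthonormal covector $e^i$ by the Clifford variable $\hat c_i=c(e_i)/\sqrt2$.

In degree zero on $B$, the operator is $\square_p$, the connection is unitary, and $V$ becomes
$$V^0=\sum_ja_j\big(\bar w^j\wedge\iota_{\bar w_j}-\tfrac12\big).$$
This formula is local, so it also holds on orbifolds.

**(R2)** ([B, Thm. 4.10.4].) If the fibrewise cohomology $H^\bullet$ is a vector bundle, then $\vartheta_p(t)\to\sum_i(-1)^ii\operatorname{ch}_g(H^i,h_{L^2})$ as $t\to\infty$.

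**(R3)** ([M1, Thms. 2.10, 2.12].) Suppose $d\omega=0$ and $H^\bullet$ is a vector bundle. Modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$, the constant term of $\vartheta_p$ at $t=0$ is $\int_{X^g}(n\operatorname{Td}_g-\operatorname{Td}'_g)\operatorname{ch}_g(E\otimes L^p)$, and
$$\sum_i(-1)^i\operatorname{ch}_g(H^i,h_{L^2})=\int_{X^g}\operatorname{Td}_g\operatorname{ch}_g(E\otimes L^p).$$
This is stated for compact groups. Our $g$ lies in one, because it commutes with horizontal transport and is therefore determined by its isometric action over one fibre.

**(R4)** ([M2, Thm. 2.4] and [Ka].) Let $F$ be a proper Hermitian holomorphic bundle on a compact effective Kähler orbifold, and let $g=1$. The constant terms at $t=0$ of $\operatorname{Tr}_s[Ne^{-t\square}]$ and $\operatorname{Tr}_s[e^{-t\square}]$ are, respectively,
$$\int_{X^g}(n\operatorname{Td}_g-\operatorname{Td}'_g)\operatorname{ch}_g(F)\quad\text{and}\quad\int_{X^g}\operatorname{Td}_g\operatorname{ch}_g(F).$$

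The following spectral gap is known [BV, MM1]. We include a proof covering both settings.

**Lemma 2.** *Locally uniformly on $B$, there are $c>0$ and $p_0$ such that, for $p\ge p_0$, we have $\operatorname{Spec}\square_p\subset\{0\}\cup[cp,\infty)$ and $\ker\square_p$ lies in degree $q$.*

*Proof.* Split $T^{1,0}X=T_+\oplus T_-$ by the sign of the $a_j$. Let $v_j$ be a local unitary frame of $T_+\oplus\overline{T_-}$. Then $\sum R^L(v_j,\bar v_j)=\tau:=\sum|a_j|$. Integration by parts gives
$$\|\nabla s\|^2\ge\int\sum_j\big(|\nabla_{v_j}s|^2-|\nabla_{\bar v_j}s|^2\big)\ge p\langle\tau s,s\rangle-C\|s\|(\|\nabla s\|+\|s\|).$$
Hence $\|\nabla s\|^2\ge(1-\eta)p\langle\tau s,s\rangle-C_\eta\|s\|^2$ for every $\eta>0$.

On $\bar w^I$, the endomorphism $V^0+\tau/2$ is the sum of the $|a_j|$ over the symmetric difference of $I$ and $\{j:a_j<0\}$. This is at least $\min|a_j|$ if $|I|\ne q$. By (R1), $\square_p\ge cp$ in all degrees other than $q$, for large $p$.

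If $s$ is an eigenform of degree $q$ with non-zero eigenvalue, then $\bar\partial s$ or $\bar\partial^*s$ is a non-zero eigenform of another degree with the same eigenvalue. ∎

In particular $\dim H^q$ is determined by the index. So $H^\bullet$ is a vector bundle for large $p$, by Grauert's theorem.

## 3. A heat trace expansion for all times

In §§3–4 we work with the following data.

* $X$ is a compact effective Riemannian orbifold of dimension $2n$. The isometry $g$ has even-dimensional local fixed sets. We write $2d_\lambda$ for the largest real dimension in $X^g_\lambda$.
* $L$ is a Hermitian line bundle with unitary connection, and $g$ lifts to $L$ preserving both.
* $W=W^0\oplus\dots\oplus W^r$ is a Hermitian bundle with a lift of $g$, and $Q$ is a smooth endomorphism of $W$.
* $A_p=-\frac12\operatorname{tr}(\nabla^{W\otimes L^p})^2+pV+V'$. None of $\nabla^W,V,V'$ lowers the degree in $W$. The degree-preserving part of $\nabla^W$ is unitary, and those of $V,V'$ are self-adjoint.

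Let $A_p^0$ be the degree-preserving part of $A_p$. In this section we assume only that $A_p^0\ge0$ for $p\ge p_0$.

The metrics on $X$ and $W$, the connections, and $V,V',Q$ may depend smoothly on a parameter $b$ in a closed ball. The metric on $L$ and the action of $g$ do not. Fix $\ell$. **All estimates include $b$-derivatives of order at most $\ell$.**

Put
$$H=A_p/p,\qquad H^0=A_p^0/p,\qquad \Theta_p(u)=\operatorname{Tr}[Qg\,e^{-uH}],\qquad h=p^{-1/2},\qquad\sigma=h\sqrt u.$$
Write $O_*(\sigma^a)$ for a quantity bounded by $C\sigma^a(1+u)^C$ for all $u>0$ and $p\ge p_0$, with some constant $C$. Note that $p=O_*(\sigma^{-2})$, and that $\sigma^a=O_*(\sigma^{a'})$ if $a\ge a'$.

**Theorem 3.** *There are functions $c_{\lambda,j}\in C^\infty([0,\infty))$ of polynomial growth, smooth in $b$, such that for every integer $J$*
$$\Theta_p(u)=\sum_\lambda\lambda^p\sum_{-d_\lambda\le j<J}(u/p)^j\,c_{\lambda,j}(u)+O_*(\sigma^{2J}).\tag{2}$$
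*Each $c_{\lambda,j}$ depends only on a finite jet of the data along $X^g_\lambda$.*

The proof has five steps.

### Step 1. Rescaling

Take normal coordinates $Z$ at a point $y$ of a chart. Trivialize $L$ and $W$ by radial parallel transport for the unitary connections. The connection form of $L$ is then $\frac12R^L_y(Z,\cdot)+O(|Z|^2)$. Thus $H$ is a finite sum of terms
$$h^{2-2a}\,\rho(Z)\,\partial_Z^\beta,\qquad a\ge0,\quad a+|\beta|\le2,\tag{3}$$
where $\rho$ is independent of $p$ and vanishes at $0$ to order at least $2a+|\beta|-2$.

Substituting $Z=hz$ and expanding in $h$ gives a formal series $\sum_{i\ge0}h^i\mathcal L_i$. The $\mathcal L_i$ have polynomial coefficients, smooth in $(y,b)$, and
$$\mathcal L_0=-\tfrac12\sum_iD_i^2+V(y),\qquad D_i=\partial_{z_i}+\tfrac12R_y^L(z,e_i).$$
Give $z^\alpha\partial_z^\beta$ the *weight* $|\alpha|-|\beta|$. Weights add under composition. The monomial $Z^\alpha$ in (3) contributes to $\mathcal L_i$ with $i=|\alpha|-|\beta|+2-2a$. Hence
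$$\mathcal L_i\text{ has only the weights }i-2,\ i,\ i+2.\tag{4}$$

### Step 2. A growth lemma

Let $\mathcal S$ be the Schwartz space in $z$. Call a smooth map $f:[1,\infty)\to\mathcal S$ *tempered* if each seminorm of $f(u)$ grows at most polynomially in $u$.

**Lemma 4.** *If $f:[1,\infty)\to\mathcal S$ is smooth and $F=(\partial_u+\mathcal L_0)f$ is tempered, then $f$ is tempered. The bounds are uniform in $(y,b)$ when those for $F$ and $f(1)$ are.*

*Proof.* By induction on the degree in $W$, we may replace $\mathcal L_0$ by its degree-preserving part $\mathcal L$, which is symmetric.

We have $\mathcal L\ge0$. To see this at a regular point $y$, test $H^0\ge0$ on $\phi(Z/h)$ with $\phi\in C_c^\infty$, and let $h\to0$. The inequality extends to all $y$ by continuity.

Put $|f|_m=\sum_{|I|\le m}\|D_If\|_{L^2}$, where $D_I$ runs over words in the $D_i$. The commutators $[D_i,D_j]$ are constants. So $[\mathcal L,D_I]$ is a combination of words of length at most $|I|$. Expanding $\langle\mathcal LD_If,D_If\rangle$ gives $|f|_{m+1}\le C(|\mathcal Lf|_m+|f|_m)$. Therefore $|f|_m\le C\sum_{i\le m}\|\mathcal L^if\|$.

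Since $\mathcal L\ge0$, we have $\|\mathcal L^if(u)\|\le\|\mathcal L^if(1)\|+\int_1^u\|\mathcal L^iF\|\,dv$. Hence
$$|f(u)|_m\le C|f(1)|_{2m}+C\int_1^u|F(v)|_{2m}\,dv.$$
Apply this to $z^\alpha f$, by induction on $|\alpha|$. The induction works because $[\mathcal L,z^\alpha]$ is a combination of operators $z^{\alpha'}D_i$ and $z^{\alpha'}$ with $|\alpha'|<|\alpha|$. The seminorms $|z^\alpha f|_m$ define the topology of $\mathcal S$. ∎

### Step 3. The formal solution

Let $\mathcal K^j$ consist of the $\operatorname{End}(W_y)$-valued functions $\phi(u,z)$, depending on $(y,b)$, with these two properties:

1. $\phi(u,z)=u^{j/2-n}\kappa(u,z/\sqrt u)$, where $\kappa$ is smooth in $u\in[0,\infty)$ and $(y,b)$ with values in $\mathcal S$, and $\kappa(u,-w)=(-1)^j\kappa(u,w)$.
2. $\phi$ and all its $(y,b)$-derivatives are tempered, locally uniformly in $(y,b)$.

An operator of weight $a$ maps $\mathcal K^j$ to $\mathcal K^{j+a}$.

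**Lemma 5.** *There are $\phi_j\in\mathcal K^j$, $j\ge0$, such that $\phi_0(u,\cdot)\to\delta_0$ as $u\to0$ and*
$$(\partial_u+\mathcal L_0)\phi_j=-\sum_{i=1}^j\mathcal L_i\phi_{j-i}.\tag{5}$$

*Proof.* Choose orthonormal coordinates $z_j=x_j+iy_j$ in which $R_y^L=-i\sum a_j\,dx_j\wedge dy_j$. Mehler's formula gives
$$\phi_0(u,z)=e^{-uV(y)}\prod_{j=1}^n\frac{a_j}{4\pi\sinh(ua_j/2)}\exp\Big(-\frac{a_j}4\coth\frac{ua_j}2\,|z_j|^2\Big).\tag{6}$$
The scalar factor is built from even analytic functions of the matrix $R^L_y$. So it is smooth in $(y,b)$, and $\phi_0$ has property 1.

We seek $\phi_j=P_j(u)\phi_0$, where $P_j(u)$ is a differential operator with polynomial coefficients and $P_0=1$. For $j\ge1$ it suffices to solve
$$\partial_uP_j+[\mathcal L_0,P_j]=-\sum_{i=1}^j\mathcal L_iP_{j-i},\qquad P_j(0)=0.$$
The operator $\mathcal L_0$ is a scalar quadratic expression in $(z,\partial_z)$ plus a constant matrix. So $[\mathcal L_0,\cdot]$ does not increase the total degree in $(z,\partial_z)$. The equation is therefore a linear ODE in a finite-dimensional space. Its solution $P_j=\sum_mu^mP_{j,m}$ is entire in $u$ and smooth in $(y,b)$, and
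$$(m+1)P_{j,m+1}=-[\mathcal L_0,P_{j,m}]-\sum_{i=1}^j\mathcal L_iP_{j-i,m}.$$
By (4) and induction, $P_{j,m}$ has weights in $j-2m+2\mathbb N_0$.

Consequently the coefficient of $z^\alpha\partial^\beta$ in $P_j(u)$ is zero unless $|\alpha|-|\beta|\equiv j\pmod 2$, and it vanishes at $u=0$ to order at least $(j-|\alpha|+|\beta|)/2$. This gives property 1.

For property 2, apply Lemma 4 to (5) and to its $(y,b)$-derivatives, by induction on $j$ and on the number of derivatives. ∎

### Step 4. Comparison with the heat kernel

Let $y$ range over a compact subset of a chart. Let $\chi(Z)$ be a cutoff with small support, equal to $1$ near $0$. In the trivializations of Step 1, set
$$K_m(u;\exp_yZ,y)=h^{-2n}\chi(Z)\sum_{j<m}h^j\phi_j(u,Z/h).$$
On an orbifold, we sum the translates of $K_m(u;\cdot,y)$ under the local group to obtain a section on $X$. This finite sum does not affect the estimates. As $u\to0$, the section tends to the delta section at $y$.

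Put $R_m=(\partial_u+H)K_m$. On the $j$-th summand of $K_m$, Taylor-expand (3), keeping the $\mathcal L_i$ with $i<m-j$. These terms cancel by (5).

The Taylor remainders have the form $h^a\rho(Z)z^\alpha\partial_z^\beta$, with $\rho$ smooth, $a\ge m-j$ and $|\alpha|-|\beta|\ge m-j-2$. The terms in $[H,\chi]$ can be written in the same form, because their coefficients vanish near $Z=0$. So $R_m$ is a finite sum of terms
$$h^{a-2n}\rho(Z)\,u^{i/2-n}\kappa(u,Z/\sigma),\qquad a\ge m,\quad i\ge m-2,$$
where $\rho$ is smooth with compact support and $\kappa$ comes from an element of $\mathcal K^i$.

For $m\ge2n+2$, such a term is bounded by $C\sigma^{m-2n-2}(1+u)^C$. A covariant derivative in the first variable, or a $b$-derivative, costs at most a factor $C(p+\sigma^{-1})(1+u)^C$. Here the factor $p$ accounts for the connection and the trivialization of $L^p$. Hence
$$\|R_m(u;\cdot,y)\|_{C^\nu}=O_*(\sigma^{m-2n-2-2\nu-2\ell}).\tag{7}$$

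Next we bound the true semigroup. In fixed local unitary frames, the principal part of $A_p$ is independent of $p$, and the other coefficients are polynomials in $p$. So the Sobolev inequalities and elliptic estimates hold with constants polynomial in $p$.

In particular, the Sobolev norm of order $2\nu$ is equivalent to $\|(1+A_p^0)^\nu\cdot\|_{L^2}$ up to such constants. Since $A_p^0\ge0$, the norm of $e^{-uH^0}$ on this Sobolev space is polynomially bounded in $p$, uniformly in $u$.

Because $H-H^0$ raises the degree, $e^{-uH}$ is a finite sum of iterated Duhamel integrals of $e^{-uH^0}$. The same holds for its $b$-derivatives. Thus there are $\nu$ and $C_0$, independent of $m$, such that
$$\|e^{-uH}\|_{C^\nu\to C^0}\le C_0\,p^{C_0}(1+u)^{C_0}.$$
For large $m$, Duhamel's formula and (7) now give
$$K_m(u;\cdot,y)-e^{-uH}(\cdot,y)=\int_0^ue^{-(u-v)H}R_m(v;\cdot,y)\,dv=O_*(\sigma^{m-m_0})\tag{8}$$
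in the supremum norm, with $m_0$ independent of $m$.

### Step 5. The trace

Take $m\ge2J+m_0$ large. By a partition of unity, we may assume that $Q$ is supported very near a point $x_0$.

If $gx_0\ne x_0$, the parametrix vanishes at $(g^{-1}x,x)$ for $x\in\operatorname{supp}Q$, provided the supports are small. Then (8) gives $\Theta_p=O_*(\sigma^{2J})$.

If $gx_0=x_0$, use a chart $\tilde U/G$ centred at $x_0$. By (8),
$$\Theta_p(u)=\frac1{|G|}\sum_\gamma\int_{\tilde U}\operatorname{tr}\big[Q\gamma K_m(u;\gamma^{-1}x,x)\big]\,dv(x)+O_*(\sigma^{2J}),$$
where $\gamma$ runs over the lifts of $g$.

Fix $\gamma$. Let $Y=\tilde U^\gamma$ have real dimension $2d$, and let $\gamma$ act on $L|_Y$ by $\lambda$. Write $x=\exp_y\xi$ with $y\in Y$ and $\xi\in\mathcal N_y$. In a frame transported from $y$,
$$Z(y,\xi):=\exp_x^{-1}(\gamma^{-1}x)=(\gamma^{-1}-1)\xi+O(|\xi|^2).$$
On the support of $Q$ we may assume $|Z|\ge c|\xi|$ and $\chi(Z)=1$.

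Parallel transport in $L$ from $x$ to $\gamma^{-1}x$, followed by $\gamma$, is multiplication by $\lambda e^{i\psi(y,\xi)}$. Here $e^{i\psi}$ is the holonomy of the geodesic triangle with vertices $y,x,\gamma^{-1}x$. So $\psi$ is real and smooth, and
$$i\psi(y,\xi)=-\tfrac12R^L_y(\xi,\gamma^{-1}\xi)+O(|\xi|^3).$$

Write $\phi_j=u^{j/2-n}\kappa_j(u,z/\sqrt u)$ and substitute $\xi=\sigma w$. The $j$-th summand of $K_m$ then contributes $|G|^{-1}\lambda^p\sigma^{j-2d}I_j(\sigma,u)$, where
$$I_j(\sigma,u)=\int_Y\int_{\mathcal N_y}e^{iu\psi(y,\sigma w)/\sigma^2}\operatorname{tr}\Big[\rho(y,\sigma w)\,\kappa_j\Big(u,\frac{Z(y,\sigma w)}\sigma\Big)\Big]dw\,dy.\tag{9}$$
Here $\kappa_j$ is taken at the base point $\exp_y(\sigma w)$. The factor $\rho$ collects $Q$, the Jacobian, and the transport and action in $W$. It is smooth, compactly supported and independent of $p$, and $\rho(y,0)=Q\gamma$.

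The functions $\psi(y,\sigma w)/\sigma^2$ and $Z(y,\sigma w)/\sigma$ extend smoothly across $\sigma=0$. On the support of the integrand, their derivatives are polynomially bounded in $w$, and $|Z/\sigma|\ge c|w|$. Since $\kappa_j$ is Schwartz, $I_j$ is smooth on $\mathbb R\times[0,\infty)$. By Lemma 5, each $\sigma$-derivative of $I_j$ is $O((1+u)^C)$, uniformly in $\sigma$.

The substitution $w\mapsto-w$ gives $I_j(-\sigma,u)=(-1)^jI_j(\sigma,u)$. So the Taylor expansion of $\sigma^{j-2d}I_j$ contains only integer powers of $\sigma^2=u/p$. This proves (2).

Each coefficient involves only finitely many $\phi_j$ and finitely many derivatives at $\xi=0$. It is therefore independent of $m$ for large $m$, and depends only on a finite jet of the data. ∎

Setting $j=0$, $\sigma=0$ and $z=\sqrt u\,w$ in (9) gives the leading coefficient:
$$u^{-d_\lambda}c_{\lambda,-d_\lambda}(u)=\int_{Y_\lambda}\int_{\mathcal N_y}e^{-\frac12R^L(z,g^{-1}z)}\operatorname{tr}\big[Qg\,\phi_0(u,(g^{-1}-1)z)\big]\,dz\,dy.\tag{10}$$

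## 4. The Mellin transform

Assume now that $\operatorname{Spec}H^0\subset\{0\}\cup[c,\infty)$ for all $p\ge p_0$ and all $b$, with $c>0$.

**Lemma 6.** *There are polynomials $\Pi_p$ of degree at most $r$ such that $\Theta_p(u)=\Pi_p(u)+O(p^Ce^{-cu/2})$ for $u\ge1$.*

*Proof.* Since $H-H^0$ raises the degree,
$$(\mu-H)^{-1}=\sum_{i=0}^r(\mu-H^0)^{-1}\big[(H-H^0)(\mu-H^0)^{-1}\big]^i.$$
Write $e^{-uH}$ as the Cauchy integral of $e^{-u\mu}(\mu-H)^{-1}$ over a small circle about $0$ and the contour $\mathcal C=\{c/2+x\pm ix:x\ge0\}$. The pole at $0$ has order at most $r+1$. So the circle contributes a polynomial in $u$ of degree at most $r$, with finite-rank coefficients.

On $\mathcal C$, the resolvent of $H^0$ is uniformly bounded on $L^2$. By the elliptic estimates and the formula above, $(\mu-H)^{-1}$ and its $b$-derivatives gain two Sobolev derivatives, with norms polynomially bounded in $p$ and $|\mu|$.

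Hence $(\mu-H)^{-n-1}$ maps $L^2$ to $C^0$ and has polynomially bounded Hilbert–Schmidt norm. Its square has polynomially bounded trace norm. Integrating by parts $2n+1$ times, the contribution of $\mathcal C$ is a constant multiple of
$$u^{-2n-1}\int_{\mathcal C}e^{-u\mu}(\mu-H)^{-2n-2}\,d\mu.$$
Its trace norm is $O(p^Ce^{-cu/2})$. ∎

By Theorem 3 and Lemma 6, each $\Theta_p$ is admissible.

**Proposition 7.** *There are meromorphic functions $F_{\lambda,j}$, determined by $c_{\lambda,j}$, such that*
$$\mathcal M\Theta_p(s)\sim\sum_\lambda\lambda^p\sum_{j\ge-d_\lambda}p^{-j}F_{\lambda,j}(s)$$
*uniformly on each circle of radius $\frac12$ centred at an integer. If $u^jc_{\lambda,j}(u)$ is admissible, then $F_{\lambda,j}$ is its Mellin transform.*

*Proof.* Let $(Sf)(u)=f(2u)$ and $\mathcal D=\prod_{i=0}^r(1-2^{-i}S)$. The operator $\mathcal D$ kills polynomials of degree at most $r$. It multiplies Mellin transforms by
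$$\Delta(s)=\prod_{i=0}^r(1-2^{-i-s}),$$
which has no zero on the circles in question.

Put $f_{\lambda,j}=\mathcal D(u^jc_{\lambda,j})$, with $f_{\lambda,j}=0$ for $j<-d_\lambda$. Theorem 3 and Lemma 6 give
$$\mathcal E_{p,J}(u):=\mathcal D\Theta_p(u)-\sum_\lambda\sum_{j<J}\lambda^pp^{-j}f_{\lambda,j}(u)=O\big(p^{-J}u^J(1+u)^{C_J}\big),\tag{11}$$
$$\mathcal D\Theta_p(u)=O(p^Ce^{-cu/2})\qquad(u\ge1).\tag{12}$$

*Each $f_{\lambda,j}$ is rapidly decreasing.* Suppose this is known for all indices below $j$. Taking $J=j+1$ in (11), we get for $u\ge1$
$$\sum_\lambda\lambda^pf_{\lambda,j}(u)=p^j\mathcal D\Theta_p(u)-\sum_\lambda\sum_{i<j}\lambda^pp^{j-i}f_{\lambda,i}(u)+O(p^{-1}u^{C'}).$$
Given $a>0$, let $p$ run through consecutive integers starting at $p_0+\lceil u^a\rceil$, as many as there are values of $\lambda$. By (12) and the induction hypothesis, the right side is $O(u^{C'-a})$.

The matrix $(\lambda^p)$ is a fixed invertible Vandermonde matrix times a diagonal unitary matrix. So each $f_{\lambda,j}(u)$ is $O(u^{C'-a})$. As $C'$ does not depend on $a$, the claim follows.

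*The remainder.* Fix one of the circles, and take $J$ so large that $J+\operatorname{Re}s>0$ on it. Then $\mathcal M\mathcal E_{p,J}(s)$ is a convergent integral. Split it at $u=p^\delta$.

By (11), the part $u\le p^\delta$ is $O(p^{-J+1})$ if $\delta>0$ is small enough, depending on $J$. By (12) and the claim, the part $u\ge p^\delta$ is $O(p^{-\infty})$. Since $J$ is arbitrarily large, the proposition holds with $F_{\lambda,j}=\mathcal Mf_{\lambda,j}/\Delta$. ∎

## 5. Proof of Theorem 1

In case (F), work over a coordinate ball of $B$. Transport along rays, using the $\omega$-horizontal distribution and the Chern connections. This trivializes the fibration and the bundles $g$-equivariantly, and is unitary on $L$.

Grade $W$ by the form degree on $B$. By (R1) and Lemma 2, the operator $A_p=\mathbb B_p^2$ satisfies the hypotheses of §§3–4. In case (O), take $A_p=\square_p$ and $r=0$.

Put $N_1=N+i\omega^H$. Each coefficient of the form
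$$\Theta_p(u):=\Big(\Phi\operatorname{Tr}_s\big[gN_1e^{-uA_p/p}\big]\Big)^{[k]}$$
is a trace $\operatorname{Tr}[Qge^{-uH}]$ with $Q$ independent of $p$. The rescaling that defines $\mathbb B_{p,t}$ gives
$$\vartheta_p^{[k]}(t)=t^{-k}\Theta_p(pt).\tag{13}$$
In particular $\vartheta_p$ is admissible.

### Part (a)

By (13), $\zeta_p^{[k]}(s)=p^{-s}Z_p(s)$, where
$$Z_p(s)=-p^k\,\frac{\mathcal M\Theta_p(s-k)}{\Gamma(s)}.\tag{14}$$
Therefore $\Lambda_p^{[k]}=-Z_p(0)$ and $T_p^{[k]}=\Lambda_p^{[k]}\log p+Z_p'(0)$.

The function $Z_p$ is holomorphic for $|s|<1$. Proposition 7 expands it uniformly on $|s|=\frac12$. Cauchy's formula then gives the expansions of $Z_p(0)$ and $Z_p'(0)$.

### Part (b)

Let $C_0(p)$ be the constant term of $\vartheta_p$ at $0$, and let $C_\infty(p)$ be its limit at $\infty$. Taking the residue of $\mathcal M\vartheta_p$ at $0$ gives
$$\Lambda_p=C_0(p)-C_\infty(p).\tag{15}$$
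Letting $t\to0$ in (2) and (13), with $p$ fixed, we find
$$C_0(p)^{[k]}=\sum_\lambda\lambda^p\sum_{j=-d_\lambda}^k\frac{p^{k-j}}{(k-j)!}\,\partial_u^{k-j}c_{\lambda,j}(0).$$
If $q=0$, then $C_\infty(p)=0$ by (R2) and Lemma 2, and we are done.

If $k=0$, then $C_\infty(p)=q\operatorname{Tr}_s[ge^{-t\square_p}]$ for all $t$, by Lemma 2 and the McKean–Singer formula. So $\Lambda_p$ is the constant term of $\operatorname{Tr}_s[(N-q)ge^{-t\square_p}]$, and the same computation applies to this trace.

### Part (c)

In case (F), (R2) and Lemma 2 give $C_\infty(p)=q\sum_i(-1)^i\operatorname{ch}_g(H^i,h_{L^2})$. Formula (1) follows from (15) and (R3).

In case (O), fix $p$ and put $F=E\otimes L^p$. For an automorphism $a$ of the Hermitian pair $(X,F)$, define
$$\delta(a)=\Big(\text{constant term of }\operatorname{Tr}_s[(N-q)ae^{-t\square}]\Big)-\int_{X^a}\big((n-q)\operatorname{Td}_a-\operatorname{Td}_a'\big)\operatorname{ch}_a(F).$$
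We must show that $\delta(g)=0$. The small-time expansions used below are instances of Theorem 3, with $L$ trivial, $V=0$ and $p=1$.

The automorphisms act isometrically on the bundle of pairs of unitary frames of $TX$ and $F$, which is a compact manifold. So the closure $K$ of the group generated by $g$ is a compact abelian Lie group.

*Reduction to a Kähler metric.* Averaging gives a $K$-invariant Kähler metric. Join it to the given metric by a path of invariant metrics, with parameter $b\in[0,1]$. Then $\partial_b\bar\partial^*=[\bar\partial^*,Q_b]$ for a bundle endomorphism $Q_b$ commuting with $N$ and $g$.

Using $[N,\bar\partial]=\bar\partial$ and the vanishing of supertraces on supercommutators, we get the usual variation formula:
$$\partial_b\operatorname{Tr}_s[(N-q)ge^{-t\square}]=-t\operatorname{Tr}_s\big[g\,\bar\partial\,[\bar\partial^*,Q_b]\,e^{-t\square}\big]=t\partial_t\operatorname{Tr}_s[Q_b\,ge^{-t\square}].$$
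The expansion of $\int_0^1\operatorname{Tr}_s[Q_bge^{-t\square}]\,db$ contains no $\log t$. So the constant term is the same at both ends of the path, and we may assume that the metric is Kähler.

*Elements of finite order.* We use Fourier inversion, as in [K2]. Let $\mathsf G\subset K$ be a finite subgroup, $\mathsf G_0$ the kernel of its action on $X$, and $\chi$ a character of $\mathsf G$.

The $\mathsf G$-invariant forms with values in $F\otimes\chi$ are the forms on the effective orbifold $X/(\mathsf G/\mathsf G_0)$ with values in the proper bundle induced by $(F\otimes\chi)^{\mathsf G_0}$. Applying (R4) there gives $\sum_{a\in\mathsf G}\chi(a)\delta(a)=0$. This holds for every $\chi$, so $\delta=0$ on $\mathsf G$.

*Passage to the limit.* Choose elements $g_\nu=g\exp v_\nu$ of finite order, with $v_\nu\to0$ in the Lie algebra of $K$. Every point of $X$ fixed by $g$ is fixed by $K$. Since the chart maps have finite fibres, the vector field $v_\nu$ vanishes on $\tilde U^\gamma$ for each lift $\gamma$ of $g$.

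In normal coordinates, the lifts $\gamma\exp v_\nu$ are linear maps that fix $\tilde U^\gamma$ and converge to $\gamma$. For large $\nu$ their fixed set is therefore exactly $\tilde U^\gamma$. Outside finitely many such charts, $g_\nu$ has no fixed point for large $\nu$.

When the fixed sets stay the same, the constant term depends continuously on the lifts, by (9). So does the characteristic number. Hence $\delta(g)=\lim\delta(g_\nu)=0$. This approximation takes place at fixed $p$, so no uniformity in $p$ is needed.

### Part (d)

We evaluate (10). Put $d=d_\lambda$ and $\xi_j=e^{i\theta_j-ua_j}$.

*The scalar factor.* By (6), a complex line tangent to $Y_\lambda$ contributes
$$\frac{a_j}{2\pi}\,\frac{e^{-ua_j/2}}{1-\xi_j}.$$
A normal line contributes
$$\frac{a_j}{4\pi\sinh\frac{ua_j}2}\int_{\mathbb C}\exp\Big(-\frac{a_j|z|^2}2\Big[(1-\cos\theta_j)\coth\frac{ua_j}2+i\sin\theta_j\Big]\Big)dx\,dy=\frac1{1-e^{-i\theta_j}}\,\frac{e^{-ua_j/2}}{1-\xi_j}.$$

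*The supertrace.* The formula for $V^0$ gives
$$\operatorname{tr}_s[ge^{-uV^0}]=\operatorname{tr}(g|_E)\prod_je^{ua_j/2}(1-\xi_j),\qquad \operatorname{tr}_s[Nge^{-uV^0}]=-\operatorname{tr}_s[ge^{-uV^0}]\sum_j\frac{\xi_j}{1-\xi_j}.$$
To include the forms on $B$, complete the square. Since the vertical curvature $(R_{ij})$ is invertible,
$$R^L=\tfrac12\sum R_{ij}(e^i+\eta^i)(e^j+\eta^j)+\tilde R$$
for unique horizontal 1-forms $\eta^i$ and a horizontal 2-form $\tilde R$. On the fixed locus, $\sum\eta^ie_i$ is $g$-invariant, hence tangent to $X^g$.

The element $U=\exp(\sum\eta^i\hat c_i)$ commutes with $g$ and satisfies $U^{-1}\hat c_iU=\hat c_i+\eta^i$. By (R1), $V=U^{-1}V^0U+\tilde R$.

The operator $N$ is quadratic in the $\hat c_i$. So $UN_1U^{-1}$ is the sum of $N$, a horizontal 2-form $\varpi$, and terms linear in the $\hat c_i$. The linear terms are odd on $\Lambda^{0,\bullet}T^*X$ and do not contribute to the supertrace. Thus
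$$\operatorname{tr}_s[N_1ge^{-uV}]=e^{-u\tilde R}\operatorname{tr}_s[ge^{-uV^0}]\Big(\varpi-\sum_j\frac{\xi_j}{1-\xi_j}\Big).$$

*Conclusion.* On $Y_\lambda$, the part of $e^{c_1(L,h^L)}$ of top vertical degree is $\prod_{e^{i\theta_j}=1}(a_j/2\pi)\,dv_{Y_\lambda}\,\Phi e^{-\tilde R}$. Multiplying the factors above, we obtain in degree $2k$
$$u^{-d}c_{\lambda,-d}(u)=-u^k\int_{Y_\lambda}\frac{\operatorname{tr}(g|_E)}{\det(1-g^{-1}|_{\mathcal N})}\,\frac{c_1(L,h^L)^{d+k}}{(d+k)!}\sum_j\frac{\xi_j}{1-\xi_j}+(\text{a polynomial in }u).$$
This function is admissible.

If $a_j>0$, then $\xi_j/(1-\xi_j)=\sum_{m\ge1}\xi_j^m$. If $a_j<0$, it equals $-1-\sum_{m\ge1}\xi_j^{-m}$. In both cases
$$\mathcal M\Big[\frac{\xi_j}{1-\xi_j}\Big](s)=\Gamma(s)\,\varepsilon_j|a_j|^{-s}\operatorname{Li}_s(e^{i\varepsilon_j\theta_j}).$$
By Proposition 7 and (14), this determines the coefficient of $\lambda^pp^{d+k}$ in $Z_p(s)$. Multiplying by $p^{-s}$ and differentiating at $s=0$ gives (d). ∎
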